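\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,fullpage}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{rem}[equation]{Remark}

\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}
\DeclareMathOperator{\id}{id}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}\newcommand{\cU}{\mathcal U}
\newcommand{\sA}{\mathsf A}\newcommand{\sB}{\mathsf B}
\newcommand{\sF}{\mathsf F}\newcommand{\sG}{\mathsf G}
\newcommand{\sM}{\mathsf M}\newcommand{\sU}{\mathsf U}
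\newcommand{\sV}{\mathsf V}
\newcommand{\ol}{\overline}

\begin{document}
\title{Unitary braided-enriched monoidal categories via unitary tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dell, Huston, and Penneys proved that tensored dagger categories enriched in a unitary monoidal category are 2-equivalent to tensored dagger module categories, and they proved a braided-enriched monoidal version.
We give a short, self-contained proof of both 2-equivalences.
Their axioms turn out to say that the universal graded morphisms $a\to a\lhd u$ are unitary, in a sense expressed by two equations.
Each coherator compares two such morphisms, so one lemma shows that all coherators are unitary.
The non-unitary characterization theorems are not assumed.
\end{abstract}
\maketitle

\section{Introduction}

For a closed monoidal category $\sV$, tensored $\sV$-categories correspond to $\sV$-module categories with internal homs \cite{Lin81,GP97,JK01}.
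The article \cite{MP19} found a monoidal counterpart for braided $\sV$, in which the action is replaced by a braided functor into a Drinfeld center.
The tensored case was singled out in \cite{MPP18}, and \cite{Del21,KYZZ21} promoted the correspondence to a 2-equivalence.

With applications to topological order in view, Dell, Huston, and Penneys \cite{DHP24} introduced enriched daggers
$\kappa_{a\to b}:\ol{\cA(b\to a)}\to\cA(a\to b)$
and established unitary forms of these results.
In this article, we give a short proof of their two theorems.

\begin{thmalpha}[\cite{DHP24}]\label{thm:A}
For every unitary monoidal category $\sU$, there is a strict locally isomorphic 2-equivalence
\[
\left\{\,\text{\rm Tensored dagger $\sU$-categories}\,\right\}
\;\cong\;
\left\{\,\text{\rm Tensored dagger $\sU$-module categories}\,\right\}.
\]
\end{thmalpha}

Here we mean a strict 2-functor which is an isomorphism on each hom category and which reaches every object up to equivalence.
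The two 2-categories are recalled in \S\ref{sec:modules} and \S\ref{sec:daggers}.

\begin{thmalpha}[\cite{DHP24}]\label{thm:B}
For every braided unitary monoidal category $\sU$, there is a strict locally isomorphic 2-equivalence
\[
\left\{\,\parbox{4.1cm}{\rm Tensored rigid dagger $\sU$-monoidal categories}\,\right\}
\;\cong\;
\left\{\,\parbox{5.2cm}{\rm Tensored rigid dagger $\sU$-module monoidal categories}\,\right\}.
\]
\end{thmalpha}

An object on the right is a rigid dagger monoidal category $\sA$ with a braided dagger functor $\sU\to Z^\dag(\sA)$ whose underlying functor $\sU\to\sA$ has a right adjoint; see \S\ref{sec:mondefs}.

The proof in \cite{DHP24}, the only one we know, builds on the non-unitary theorems.
It carries out separate diagrammatic computations to show that the action is a dagger functor, and that the associator, the modulators, and the comparison maps between different choices of tensors are unitary.
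We replace these by one observation.
An enriched dagger sends a graded morphism $f:u\to\cA(a\to b)$ to a graded morphism $f^\star:\ol u\to\cA(b\to a)$.
Call $f$ \emph{unitary} if
\[
f\cdot f^\star=\ev_u\circ j_a
\qquad\text{and}\qquad
\coev_u\circ(f^\star\cdot f)=j_b .
\]
The axioms of \cite{DHP24} on tensors hold exactly when the units $u\to\cA(a\to a\lhd u)$ are unitary (Proposition \ref{prop:key}).
Unitary graded morphisms are closed under products and preserved by dagger functors, and two of them with the same source and degree differ by an ordinary unitary.
Every coherator in either theorem is such a difference.
Moreover, $\cA$ is generated by the units and its ordinary morphisms, which gives the isomorphisms of hom categories.
Theorem \ref{thm:B} then follows by applying Theorem \ref{thm:A} to the functors $a\otimes-$ and $-\otimes a$.

Several ingredients come from elsewhere.
The definitions, and the formulas for the 2-functors and the reverse constructions, are those of \cite{DHP24} and its predecessors.
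The closest antecedent of Proposition \ref{prop:key} is the formula for $\eta\circ\kappa^{-1}$ that drives the computations in \cite[\S3.2]{DHP24}.
The functor $-\otimes a$ is also used in \cite[\S5.3]{DHP24}, to treat half-braidings.
Graded morphisms appear in \cite[\S2.1]{MP19}, and their use as a common language for enriched categories and module categories goes back to Wood \cite{Woo76}; see \cite{LW25} for a recent account.
That tensors by dualizable objects can be described by equations is an instance of the theory of absolute colimits \cite{Str83,Gar14}, and our uniqueness statement parallels the one for dagger limits \cite{HK19}.
The operation $\star$ is a many-object form of the $*$-structures which Jones and Penneys \cite{JP17} match with cyclic module dagger categories.
Our proofs use none of the theorems in these works.

\section{Background}

We keep the conventions of \cite{DHP24}.
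Thus $x\circ y$ means $x$ followed by $y$, juxtaposition denotes a tensor product, and the associators and unitors of $\sU$ are suppressed.
If $\sU$ is linear, all categories and functors should be read as linear, and daggers and conjugation as anti-linear; our constructions respect this.

\subsection{Unitary monoidal categories}

A \emph{unitary monoidal category} $\sU$ is a monoidal dagger category with chosen duals
$(\ol u,\ \ev_u:u\ol u\to1,\ \coev_u:1\to\ol uu)$
for which the dual functor $*$ is a dagger functor with unitary tensorator.
It has an involutive structure \cite[\S3.5]{Pen20}, given by $\ol x:=(x^\dag)^*$, by $r:=\coev_1$, and by natural unitaries $\nu_{v,u}:\ol v\,\ol u\to\ol{uv}$ and $\varphi_u:u\to\ol{\ol u}$.
These are characterized by
\begin{align}
(\id_v\ol x)\circ\ev_v&=(x^\dag\id_{\ol u})\circ\ev_u\qquad\text{for }x:u\to v,\label{eq:bar}\\
(\id_{uv}\nu_{v,u})\circ\ev_{uv}&=(\id_u\ev_v\id_{\ol u})\circ\ev_u,\label{eq:nu}\\
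\varphi_u^{-1}&=(\ev_u^\dag\id_{\ol{\ol u}})\circ(\id_u\ev_{\ol u}).\label{eq:phi}
\end{align}
We suppress $r$ together with the unitors, so that $\ev_1$, $\coev_1$, $\varphi_1$, $\nu_{u,1}$, and $\nu_{1,u}$ are identities.

\subsection{Enriched categories and graded morphisms}

Let $\cA$ be a $\sU$-category, with identities $j_a$ and composition
$-\circ_\cA-:\cA(a\to b)\cA(b\to c)\to\cA(a\to c)$.
A \emph{graded morphism} $a\to b$ of \emph{degree} $u$ is an element of
\[
\cA_u(a\to b):=\sU(u\to\cA(a\to b)).
\]
We can \emph{regrade} $f\in\cA_u(a\to b)$ along $x:u'\to u$ to get $x\circ f$, and we can multiply it by $g\in\cA_v(b\to c)$ to get
\[
f\cdot g:=(fg)\circ(-\circ_\cA-)\in\cA_{uv}(a\to c).
\]
The product is associative with units $j_a$, and $(x\circ f)\cdot(y\circ g)=(xy)\circ(f\cdot g)$.
Morphisms of degree $1$ are called \emph{ordinary}.
They form the \emph{underlying category} $\sA$, whose composition is the product.

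By the Yoneda Lemma, a map out of a tensor product of hom objects is the same as an operation on graded morphisms that commutes with regrading, and equations between such maps can be tested on graded morphisms.
We use this freely.
For example, a $\sU$-functor $\cF$ is a map on objects together with a degree-preserving map on graded morphisms that respects regrading, products, and identities.
We write $\sF$ for its underlying functor.
A $\sU$-natural transformation $\theta:\cF\Rightarrow\cG$ is a family of ordinary morphisms with
\begin{equation}\label{eq:nat}
\theta_a\cdot\cG(f)=\cF(f)\cdot\theta_b\qquad\text{for all graded }f:a\to b.
\end{equation}

\subsection{Tensors and enriched adjunctions}

The \emph{self-enrichment} $\cU$ has $\cU(u\to v)=\ol uv$.
By duality we identify $\cU_w(u\to v)$ with $\sU(uw\to v)$, and then the product of $x$ and $y$ is $(x\id)\circ y$.
The $\sU$-functor $\cA(a\to-):\cA\to\cU$ sends a graded morphism $g:c\to d$ to $\id_{\cA(a\to c)}\cdot\,g$.
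A \emph{left $\sU$-adjoint} of it is a $\sU$-functor $\cL:\cU\to\cA$ with isomorphisms $\cA(\cL(u)\to d)\cong\ol u\,\cA(a\to d)$ which are compatible with composition on both sides \cite[\S2.2]{DHP24}.
In graded terms, these are bijections $\Psi:\cA_w(\cL(u)\to d)\to\cA_{uw}(a\to d)$, natural in $w$, with
\begin{equation}\label{eq:adj}
\Psi(f\cdot g)=\Psi(f)\cdot g
\qquad\text{and}\qquad
\Psi(\cL(x)\cdot f)=(x\id)\circ\Psi(f).
\end{equation}
We call $\cA$ \emph{tensored} if such an adjoint exists for every $a$, and we write $a\lhd u$ for $\cL(u)$.

\begin{defn}
We call $\eta\in\cA_u(a\to b)$ a \emph{tensor} if $g\mapsto\eta\cdot g$ is a bijection $\cA_w(b\to c)\to\cA_{uw}(a\to c)$ for all $w$ and $c$.
\end{defn}

In particular, a tensor can be cancelled on the left, and a product of tensors is a tensor.

\begin{lem}\label{lem:adjoint}
A left $\sU$-adjoint $\cL$ of $\cA(a\to-)$ is the same as a choice of a tensor $\eta_{a,u}\in\cA_u(a\to a\lhd u)$ for each $u$.
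The $\sU$-functor $\cL$ is determined by $\eta_{a,u}\cdot\cL(x)=x\circ\eta_{a,v}$ for $x:uw\to v$.
In particular, $\cL_{u\to v}$, viewed as a morphism of degree $\ol uv$, satisfies
\begin{equation}\label{eq:L}
\eta_{a,u}\cdot\cL_{u\to v}=(\ev_u\id_v)\circ\eta_{a,v}.
\end{equation}
\end{lem}

\begin{proof}
Given an adjoint, put $\eta_{a,u}:=\Psi(j_{a\lhd u})$ and take $f=j$ in \eqref{eq:adj}.
The first equation gives $\Psi(g)=\eta_{a,u}\cdot g$, so $\eta_{a,u}$ is a tensor, and the second gives the formula for $\cL(x)$.
Conversely, given tensors, define $\cL(x)$ by this formula.
Cancelling $\eta_{a,u}$ shows that $\cL$ respects regrading, identities, and products, and $\Psi(g):=\eta_{a,u}\cdot g$ satisfies \eqref{eq:adj}.
\end{proof}

\subsection{Dagger module categories}\label{sec:modules}

A \emph{dagger $\sU$-module category} is a dagger category $\sM$ with a right $\sU$-action such that $\lhd$ is a dagger functor and the coherators $\alpha_{a,u,v}:a\lhd uv\to a\lhd u\lhd v$ and $\rho_a:a\lhd1\to a$ are unitary.
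It is \emph{tensored} if each $a\lhd-$ has a right adjoint.
The 1-cells are dagger functors $\sF$ with a natural unitary \emph{modulator} $\omega_{a,u}:\sF(a)\lhd u\to\sF(a\lhd u)$ such that
\[
\omega_{a,uv}\circ\sF(\alpha_{a,u,v})=\alpha_{\sF(a),u,v}\circ(\omega_{a,u}\lhd\id_v)\circ\omega_{a\lhd u,v},
\qquad
\omega_{a,1}\circ\sF(\rho_a)=\rho_{\sF(a)}.
\]
The 2-cells $\theta:\sF\Rightarrow\sG$ are natural transformations with
$(\theta_a\lhd\id_u)\circ\omega^\sG_{a,u}=\omega^\sF_{a,u}\circ\theta_{a\lhd u}$.

\section{Enriched daggers and unitary tensors}

\subsection{Dagger \texorpdfstring{$\sU$}{U}-categories}\label{sec:daggers}

The definitions in this subsection are from \cite[\S3.1]{DHP24}.

\begin{defn}
A \emph{weak dagger $\sU$-category} is a $\sU$-category $\cA$ with isomorphisms $\kappa_{a\to b}:\ol{\cA(b\to a)}\to\cA(a\to b)$ such that
\begin{enumerate}[label=($\kappa$\arabic*)]
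\item\label{k1} $\varphi_{\cA(a\to b)}\circ\ol{\kappa_{b\to a}}\circ\kappa_{a\to b}=\id$, and
\item\label{k2} $(\kappa_{a\to b}\,\kappa_{b\to c})\circ(-\circ_\cA-)=\nu\circ\ol{(-\circ_\cA-)}\circ\kappa_{a\to c}$.
\end{enumerate}
\end{defn}

Invertibility of $\kappa$ follows from \ref{k1}, since conjugation is an equivalence.
For $f\in\cA_u(a\to b)$, put $f^\star:=\ol f\circ\kappa_{b\to a}\in\cA_{\ol u}(b\to a)$.
By naturality of $\varphi$ and $\nu$, for $f,g$ of degrees $u,v$ we have
\begin{equation}\label{eq:star}
(x\circ f)^\star=\ol x\circ f^\star,\qquad
f^{\star\star}=\varphi_u^{-1}\circ f,\qquad
\nu_{v,u}\circ(f\cdot g)^\star=g^\star\cdot f^\star .
\end{equation}
Conversely, any operation satisfying \eqref{eq:star} arises in this way from $\kappa_{b\to a}:=(\id_{\cA(a\to b)})^\star$, and the last two equations, applied to identity maps of hom objects, are \ref{k1} and \ref{k2}.
On ordinary morphisms, $\star$ is a dagger structure on $\sA$, and we write it as $\dag$.

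A $\sU$-functor is \emph{dagger} if it intertwines the maps $\kappa$, that is, if $\cF(f^\star)=\cF(f)^\star$ for all graded $f$.
The self-enrichment is given the maps $\kappa_{v\to u}:=\nu_{v,\ol u}^{-1}\circ(\id_{\ol v}\varphi_u^{-1})$.
Hence a $\sU$-functor $\cL:\cU\to\cA$ is dagger exactly when
\begin{equation}\label{eq:Ldagger}
\nu_{v,\ol u}\circ\cL_{u\to v}^\star=(\id_{\ol v}\varphi_u^{-1})\circ\cL_{v\to u}\qquad\text{for all }u,v.
\end{equation}

\begin{defn}
A \emph{tensored dagger $\sU$-category} is a weak dagger $\sU$-category $\cA$ in which the $\cA(a\to-)$ have left $\sU$-adjoints $a\lhd-$ such that
\begin{enumerate}[label=($\kappa$\arabic*),start=3]
\item\label{k3} each $\rho_a:=\eta_{a,1}^{-1}\in\sA(a\lhd1\to a)$ is unitary, and
\item\label{k4} each $a\lhd-:\cU\to\cA$ is dagger.
\end{enumerate}
The 1-cells are dagger $\sU$-functors, and the 2-cells are $\sU$-natural transformations.
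\end{defn}

\subsection{Unitary graded morphisms}

Let $\cA$ be a weak dagger $\sU$-category.

\begin{defn}
We call $\eta\in\cA_u(a\to b)$ \emph{unitary} if
\begin{enumerate}[label=(u\arabic*)]
\item\label{u1} $\eta\cdot\eta^\star=\ev_u\circ j_a$, and
\item\label{u2} $\coev_u\circ(\eta^\star\cdot\eta)=j_b$.
\end{enumerate}
\end{defn}

In degree $1$ this is unitarity in $\sA$.
Dagger $\sU$-functors preserve both equations.

\begin{lem}\label{lem:unitary}
A graded morphism is unitary if and only if it is a tensor satisfying \ref{u1}.
A product of unitary graded morphisms is unitary.
\end{lem}

\begin{proof}
Suppose $\eta$ satisfies \ref{u1}.
For $k\in\cA_{uw}(a\to c)$, put $k':=(\coev_u\id_w)\circ(\eta^\star\cdot k)$.
The zig-zag equation gives
\[
\eta\cdot k'=(\id_u\coev_u\id_w)\circ(\ev_u\id_{uw})\circ k=k.
\]
If \ref{u2} holds, then also $(\eta\cdot g)'=g$, so $\eta$ is a tensor.
If $\eta$ is a tensor, then cancelling $\eta$ in $\eta\cdot\eta'=\eta$ gives \ref{u2}.

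Now let $\eta,\zeta$ be composable unitaries of degrees $u,v$.
Then $\eta\cdot\zeta$ is a tensor, and
\[
(\id_{uv}\nu_{v,u})\circ\big(\eta\cdot\zeta\cdot(\eta\cdot\zeta)^\star\big)
=\eta\cdot\zeta\cdot\zeta^\star\cdot\eta^\star
=(\id_u\ev_v\id_{\ol u})\circ\ev_u\circ j_a.
\]
By \eqref{eq:nu}, this is \ref{u1} for $\eta\cdot\zeta$.
\end{proof}

\begin{prop}\label{prop:key}
A choice of left $\sU$-adjoints $a\lhd-$ satisfies \ref{k3} and \ref{k4} if and only if all the tensors $\eta_{a,u}$ are unitary.
\end{prop}

\begin{proof}
Fix $a$, and write $\eta_u=\eta_{a,u}$ and $\cL=a\lhd-$.
Axiom \ref{k3} says that $\eta_1$ is unitary.

Assume \ref{k3} and \ref{k4}.
We have $\eta_u=\eta_1\cdot\cL_{1\to u}$ by \eqref{eq:L}, and $\cL_{1\to u}^\star=\cL_{u\to1}$ by \eqref{eq:Ldagger}.
Using \eqref{eq:L} again,
\[
\eta_u\cdot\eta_u^\star=\eta_u\cdot\cL_{u\to1}\cdot\eta_1^\dag=\ev_u\circ(\eta_1\cdot\eta_1^\dag)=\ev_u\circ j_a,
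\]
so $\eta_u$ is unitary by Lemma \ref{lem:unitary}.

Conversely, if the $\eta_u$ are unitary, then $\eta_u^\star\cdot\eta_v$ solves \eqref{eq:L} by \ref{u1}, so it equals $\cL_{u\to v}$.
Now \eqref{eq:star} gives
$\nu_{v,\ol u}\circ\cL_{u\to v}^\star=\eta_v^\star\cdot\eta_u^{\star\star}=(\id_{\ol v}\varphi_u^{-1})\circ\cL_{v\to u}$,
which is \eqref{eq:Ldagger}.
\end{proof}

The next lemma supplies all the unitary coherators in this article.

\begin{lem}\label{lem:compare}
Let $\eta\in\cA_u(a\to a')$ be unitary and let $h\in\sA(a'\to b')$.
\begin{enumerate}[label=\rm(\arabic*)]
\item If $\zeta\in\cA_v(b\to b')$ is unitary, $f\in\sA(a\to b)$, and $x\in\sU(u\to v)$, then
\[
\eta\cdot h=x\circ(f\cdot\zeta)\qquad\Longrightarrow\qquad\zeta\cdot h^\dag=x^\dag\circ(f^\dag\cdot\eta).
\]
\item The graded morphism $\eta\cdot h$ is unitary if and only if $h$ is unitary.
\end{enumerate}
\end{lem}

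\begin{proof}
(1) Applying $\star$ gives $h^\dag\cdot\eta^\star=\ol x\circ(\zeta^\star\cdot f^\dag)$.
Multiply by $\zeta$ on the left and $\eta$ on the right.
By \ref{u1} for $\zeta$ and \eqref{eq:bar},
\[
\zeta\cdot h^\dag\cdot\eta^\star\cdot\eta=(x^\dag\id_{\ol uu})\circ(\ev_u\id_u)\circ(f^\dag\cdot\eta).
\]
Regrade along $\id_v\coev_u$, using \ref{u2} on the left and the zig-zag equation on the right.

(2) If $\zeta:=\eta\cdot h$ is unitary, then (1) gives $\zeta\cdot h^\dag=\eta$.
Hence $\eta\cdot h\cdot h^\dag=\eta$ and $\zeta\cdot h^\dag\cdot h=\zeta$, and we cancel $\eta$ and $\zeta$.
The converse is Lemma \ref{lem:unitary}.
\end{proof}

\subsection{The 2-functor \texorpdfstring{$\Phi$}{Phi}}

In each tensored dagger $\sU$-category, choose unitary tensors $\eta_{a,u}\in\cA_u(a\to a\lhd u)$.
These exist by Proposition \ref{prop:key}, and any choice will do.

\begin{construction}[0-cells]\label{const:0}
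For $f\in\sA(a\to b)$ and $x\in\sU(u\to v)$, define ordinary morphisms $f\lhd x$, $\alpha$, and $\rho$ by
\begin{equation}\label{eq:R}
\eta_{a,u}\cdot(f\lhd x)=x\circ(f\cdot\eta_{b,v}),\qquad
\eta_{a,uv}\cdot\alpha_{a,u,v}=\eta_{a,u}\cdot\eta_{a\lhd u,v},\qquad
\eta_{a,1}\cdot\rho_a=j_a.
\end{equation}
The module axioms hold by cancellation.
In each row below, multiplying either side of the axiom on the left by the given tensor and applying \eqref{eq:R} yields the same value.
Here $f:a\to b$ and $g:b\to c$ are ordinary, and $x:u\to u'$, $x':u'\to u''$, $y:v\to v'$.
\[
\begin{array}{l|l|l}
\text{axiom}&\text{tensor}&\text{value}\\\hline
j_a\lhd\id_u=j_{a\lhd u}&\eta_{a,u}&\eta_{a,u}\\
(f\lhd x)\cdot(g\lhd x')=(f\cdot g)\lhd(x\circ x')&\eta_{a,u}&x\circ x'\circ(f\cdot g\cdot\eta_{c,u''})\\
\alpha\cdot(f\lhd x\lhd y)=(f\lhd xy)\cdot\alpha&\eta_{a,uv}&(xy)\circ(f\cdot\eta_{b,u'}\cdot\eta_{b\lhd u',v'})\\
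\rho_a\cdot f=(f\lhd\id_1)\cdot\rho_b&\eta_{a,1}&f\\
\text{pentagon}&\eta_{a,uvw}&\eta_{a,u}\cdot\eta_{a\lhd u,v}\cdot\eta_{a\lhd u\lhd v,w}\\
\text{triangle}&\eta_{a,u}&\eta_{a,u}
\end{array}
\]
By Lemma \ref{lem:compare}(1), $(f\lhd x)^\dag=f^\dag\lhd x^\dag$.
By Lemmas \ref{lem:unitary} and \ref{lem:compare}(2), $\alpha$ and $\rho$ are unitary.
Multiplication by $\eta_{a,u}$ is an adjunction $\sA(a\lhd u\to b)\cong\sU(u\to\cA(a\to b))$.
Thus $\Phi(\cA):=\sA$ is a tensored dagger $\sU$-module category.
\end{construction}

\begin{construction}[1-cells and 2-cells]\label{const:1}
Let $\sF:\sA\to\sB$ be a dagger functor.
By Lemma \ref{lem:compare}(2), families of unitaries $\omega_{a,u}:\sF(a)\lhd u\to\sF(a\lhd u)$ correspond bijectively to families of unitaries
\[
\zeta_{a,u}:=\eta_{\sF(a),u}\cdot\omega_{a,u}\in\cB_u(\sF(a)\to\sF(a\lhd u)).
\]
Multiply each modulator axiom on the left by a tensor $\eta$ and use \eqref{eq:R} in $\cB$.
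Naturality, associativity, and unitality of $\omega$ are then equivalent to
\begin{equation}\label{eq:FR}
\begin{gathered}
\zeta_{a,u}\cdot\sF(f\lhd x)=x\circ(\sF(f)\cdot\zeta_{b,v}),\\
\zeta_{a,uv}\cdot\sF(\alpha_{a,u,v})=\zeta_{a,u}\cdot\zeta_{a\lhd u,v},\qquad
\zeta_{a,1}\cdot\sF(\rho_a)=j_{\sF(a)}.
\end{gathered}
\end{equation}
If $\sF$ underlies a dagger $\sU$-functor $\cF$, take $\zeta_{a,u}:=\cF(\eta_{a,u})$.
This is unitary, and \eqref{eq:FR} is the image of \eqref{eq:R} under $\cF$.
So $\Phi(\cF):=(\sF,\omega)$ is a 1-cell.
Identities go to identities.
Composition is strictly preserved, since the composite modulator satisfies
\[
\eta_{\sG(\sF(a)),u}\cdot\omega^\sG_{\sF(a),u}\cdot\sG(\omega^\sF_{a,u})=\cG(\eta_{\sF(a),u}\cdot\omega^\sF_{a,u})=\cG(\cF(\eta_{a,u})).
\]

Every graded morphism in $\cA$ is uniquely of the form $\eta_{a,u}\cdot f$ with $f$ ordinary, and \eqref{eq:nat} is stable under products.
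Therefore:
\begin{equation}\label{eq:gen}
\text{it suffices to check \eqref{eq:nat} on ordinary morphisms and on the $\eta_{a,u}$.}
\end{equation}
On $\eta_{a,u}$, equation \eqref{eq:nat} reads
$\eta_{\sF(a),u}\cdot(\theta_a\lhd\id_u)\cdot\omega^\sG_{a,u}=\eta_{\sF(a),u}\cdot\omega^\sF_{a,u}\cdot\theta_{a\lhd u}$.
So $\theta$ is $\sU$-natural if and only if it is a module natural transformation, and we set $\Phi(\theta):=\theta$.
Both compositions of 2-cells are given by the same formulas on the two sides, so $\Phi$ is a strict 2-functor which is bijective on 2-cells between any two given 1-cells.
\end{construction}

Applying Construction \ref{const:1} to the identity of $\cA$, with two choices of unitary tensors, shows that different choices give isomorphic dagger module categories.

\section{Equivalence}

It remains to show that $\Phi$ is locally bijective on 1-cells and essentially surjective on 0-cells.

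\subsection{Bijective on 1-cells}

\begin{prop}\label{prop:local}
Every 1-cell $(\sF,\omega):\Phi(\cA)\to\Phi(\cB)$ equals $\Phi(\cF)$ for a unique dagger $\sU$-functor $\cF$.
\end{prop}

\begin{proof}
With $\zeta$ as in Construction \ref{const:1}, we are forced to define
\begin{equation}\label{eq:extend}
\cF(\eta_{a,u}\cdot f):=\zeta_{a,u}\cdot\sF(f)\qquad\text{for }f\in\sA(a\lhd u\to b).
\end{equation}
For ordinary $f,g,k$ and $x:u'\to u$, the relations \eqref{eq:R} give
\begin{align*}
x\circ(\eta_{a,u}\cdot f)&=\eta_{a,u'}\cdot(j_a\lhd x)\cdot f,\\
(\eta_{a,u}\cdot f)\cdot(\eta_{b,v}\cdot g)&=\eta_{a,uv}\cdot\alpha_{a,u,v}\cdot(f\lhd\id_v)\cdot g,\\
k&=\eta_{a,1}\cdot\rho_a\cdot k.
\end{align*}
The relations \eqref{eq:FR} give the same three identities with $\zeta$ in place of $\eta$ and with $\sF$ applied to the ordinary morphisms.
Hence $\cF$ respects regrading and products, and it agrees with $\sF$ in degree $1$.
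So it is a $\sU$-functor.

Since $\eta_{a,u}$ and $\zeta_{a,u}$ are unitary,
\[
\zeta_{a,u}\cdot\cF(\eta_{a,u}^\star)=\cF(\eta_{a,u}\cdot\eta_{a,u}^\star)=\ev_u\circ j_{\sF(a)}=\zeta_{a,u}\cdot\zeta_{a,u}^\star.
\]
Cancelling $\zeta_{a,u}$ shows that $\cF$ commutes with $\star$ on the $\eta_{a,u}$.
It does so on ordinary morphisms by hypothesis, and hence on all graded morphisms by \eqref{eq:star}.
\end{proof}

\subsection{Essentially surjective on 0-cells}

\begin{construction}\label{const:reverse}
Let $\sM$ be a tensored dagger $\sU$-module category.
We suppress its unitary coherators $\alpha$ and $\rho$.
Let $\cA(a\to-)$ be right adjoint to $a\lhd-$, so that
\[
\cA_u(a\to b)=\sM(a\lhd u\to b),
\]
and regrading along $x$ is precomposition with $\id_a\lhd x$.
For $f:a\lhd u\to b$ and $g:b\lhd v\to c$, define
\[
j_a:=\id_a,\qquad
f\cdot g:=(f\lhd\id_v)\circ g,\qquad
f^\star:=(f^\dag\lhd\id_{\ol u})\circ(\id_a\lhd\ev_u).
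\]
The product is associative and unital, and it commutes with regrading.
So $\cA$ is a $\sU$-category.
\end{construction}

\begin{prop}\label{prop:surj}
$\cA$ is a tensored dagger $\sU$-category, and $\Phi(\cA)\cong\sM$.
\end{prop}

\begin{proof}
For $x:u'\to u$, equations \eqref{eq:bar}, \eqref{eq:phi}, and \eqref{eq:nu} respectively give
\begin{align*}
((\id_a\lhd x)\circ f)^\star
&=(f^\dag\lhd\id_{\ol{u'}})\circ\big(\id_a\lhd[(x^\dag\id_{\ol{u'}})\circ\ev_{u'}]\big)
=(\id_b\lhd\ol x)\circ f^\star,\\
f^{\star\star}
&=(\id_a\lhd\ev_u^\dag\id_{\ol{\ol u}})\circ(f\lhd\ev_{\ol u})
=(\id_a\lhd\varphi_u^{-1})\circ f,\\
(\id_c\lhd\nu_{v,u})\circ(f\cdot g)^\star
&=(g^\dag\lhd\id_{\ol v\,\ol u})\circ(f^\dag\lhd\ev_v\id_{\ol u})\circ(\id_a\lhd\ev_u)
=g^\star\cdot f^\star .
\end{align*}
These are the equations \eqref{eq:star}, so $\cA$ is a weak dagger $\sU$-category.

Let $\eta_{a,u}:=\id_{a\lhd u}\in\cA_u(a\to a\lhd u)$.
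Multiplication by $\eta_{a,u}$ is the identity of $\sM(a\lhd u\lhd w\to c)$, so $\eta_{a,u}$ is a tensor.
Also $\eta_{a,u}\cdot\eta_{a,u}^\star=\id_a\lhd\ev_u$, which is \ref{u1}.
By Lemmas \ref{lem:adjoint} and \ref{lem:unitary} and Proposition \ref{prop:key}, $\cA$ is a tensored dagger $\sU$-category.

Finally, restore the coherators, so that $j_a=\rho_a$ and $f\cdot g=\alpha\circ(f\lhd\id_v)\circ g$.
The map $f\mapsto\rho_a\circ f$ identifies $\sM$ with $\sA$ as a dagger category, and the given $\lhd$, $\alpha$, $\rho$ of $\sM$ satisfy \eqref{eq:R}.
So for this choice of tensors, $\Phi(\cA)$ is $\sM$.
\end{proof}

Constructions \ref{const:0} and \ref{const:1} and Propositions \ref{prop:local} and \ref{prop:surj} prove Theorem \ref{thm:A}.

\section{Characterization in the braided-enriched setting}

From now on, $\sU$ has a unitary braiding $\beta$.
As in \cite{MP19,DHP24}, the monoidal categories being classified are strict, and monoidal functors are strictly unital; see Remark \ref{rem:strict}.

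\subsection{Dagger \texorpdfstring{$\sU$}{U}-monoidal categories and module monoidal categories}\label{sec:mondefs}

We state the definitions of \cite[\S\S5.1--5.2]{DHP24} in terms of graded morphisms.\footnote{We include the usual unit conditions $j_a\otimes j_b=j_{ab}$ (see \cite[\S2]{MP19}) and $\theta_1=\id$ for monoidal transformations, which \cite{DHP24} leaves implicit.}

\begin{defn}
A \emph{$\sU$-monoidal category} is a $\sU$-category $\cA$ whose objects form a monoid, with an operation
\[
\otimes:\cA_u(a\to b)\times\cA_v(c\to d)\to\cA_{uv}(ac\to bd).
\]
This operation commutes with regrading, is associative with unit $j_1$, and satisfies $j_a\otimes j_b=j_{ab}$ and the \emph{braided interchange} law
\[
(f\otimes g)\cdot(f'\otimes g')=(\id_u\beta_{v,u'}\id_{v'})\circ\big((f\cdot f')\otimes(g\cdot g')\big)
\]
for $f,g,f',g'$ of degrees $u,v,u',v'$.
It is \emph{rigid} if $\sA$ is.
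It is a \emph{tensored dagger} $\sU$-monoidal category if it is a tensored dagger $\sU$-category and
$(\kappa\kappa)\circ(-\otimes-)=\beta^{-1}\circ\nu\circ\ol{(-\otimes-)}\circ\kappa$, that is,
\begin{enumerate}[label=($\kappa$\arabic*),start=5]
\item\label{k5} $\nu_{v,u}\circ(f\otimes g)^\star=\beta_{\ol v,\ol u}\circ(f^\star\otimes g^\star)$.
\end{enumerate}
A 1-cell $(\cG,\tau)$ is a dagger $\sU$-functor with unitaries $\tau_{a,c}:\sG(a)\sG(c)\to\sG(ac)$ which make $\sG$ a monoidal functor and satisfy
\begin{equation}\label{eq:tau}
\tau_{a,c}\cdot\cG(f\otimes g)=(\cG(f)\otimes\cG(g))\cdot\tau_{b,d}\qquad\text{for all graded }f:a\to b,\ g:c\to d.
\end{equation}
A 2-cell is a $\sU$-natural transformation whose underlying transformation is monoidal.
\end{defn}

\begin{defn}
A \emph{dagger $\sU$-module monoidal category} is a dagger monoidal category $\sA$ with a braided dagger monoidal functor $\sU\to Z^\dag(\sA)$.
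Explicitly, this is a dagger monoidal functor $\sF:\sU\to\sA$, with unitary tensorator $\mu_{u,v}:\sF(uv)\to\sF(u)\sF(v)$, together with unitaries $e_{a,u}:a\sF(u)\to\sF(u)a$, natural in $a$ and $u$, such that
\begin{enumerate}[label=(Z\arabic*)]
\item\label{Z1} $e_{ab,u}=(\id_ae_{b,u})\circ(e_{a,u}\id_b)$,
\item\label{Z2} $e_{a,uv}\circ(\mu_{u,v}\id_a)=(\id_a\mu_{u,v})\circ(e_{a,u}\id_{\sF(v)})\circ(\id_{\sF(u)}e_{a,v})$, and
\item\label{Z3} $\mu_{u,v}\circ e_{\sF(u),v}=\sF(\beta_{u,v})\circ\mu_{v,u}$.
\end{enumerate}
It is \emph{rigid} if $\sA$ is, and \emph{tensored} if $\sF$ has a right adjoint.
We use the letters $\sF,\mu,e$ in every such category.
A 1-cell $(\sG,\tau,h)$ is a dagger monoidal functor $(\sG,\tau)$ with a natural unitary $h_u:\sF(u)\to\sG(\sF(u))$ such that
\begin{enumerate}[label=(h\arabic*)]
\item\label{h1} $h_{uv}\circ\sG(\mu_{u,v})=\mu_{u,v}\circ(h_uh_v)\circ\tau_{\sF(u),\sF(v)}$, and
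\item\label{h2} $(\id_{\sG(a)}h_u)\circ\tau_{a,\sF(u)}\circ\sG(e_{a,u})=e_{\sG(a),u}\circ(h_u\id_{\sG(a)})\circ\tau_{\sF(u),a}$.
\end{enumerate}
A 2-cell $(\sG,\tau,h)\Rightarrow(\sG',\tau',h')$ is a monoidal natural transformation with $h_u\circ\theta_{\sF(u)}=h'_u$.
\end{defn}

By invertibility, \ref{Z1}, \ref{Z2}, and \ref{h1} force $e_{1,u}$, $e_{a,1}$, and $h_1$ to be identities.
We write $a\otimes f$ for $j_a\otimes f$, and $f\otimes a$ for $f\otimes j_a$.
As for any bifunctor, the tensor product can be handled one variable at a time.

\begin{lem}\label{lem:partial}
Let $\cA$ be a $\sU$-category whose objects form a monoid.
A $\sU$-monoidal structure on $\cA$ is the same as a family of $\sU$-functors $a\otimes-$ and $-\otimes a$, given on objects by multiplication, such that
\begin{equation}\label{eq:partial}
\begin{aligned}
1\otimes f&=f=f\otimes1,&a\otimes(b\otimes f)&=ab\otimes f,\\
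(a\otimes f)\otimes b&=a\otimes(f\otimes b),\qquad&(f\otimes a)\otimes b&=f\otimes ab,
\end{aligned}
\end{equation}
and, for $f\in\cA_u(a\to b)$ and $g\in\cA_v(c\to d)$,
\begin{equation}\label{eq:exchange}
(a\otimes g)\cdot(f\otimes d)=\beta_{v,u}\circ\big((f\otimes c)\cdot(b\otimes g)\big).
\end{equation}
The correspondence is given by $f\otimes g=(f\otimes c)\cdot(b\otimes g)$.
If $\cA$ is weak dagger, then \ref{k5} holds if and only if all these $\sU$-functors are dagger.
\end{lem}

\begin{proof}
Given $\otimes$, the functoriality of $a\otimes-$ and $-\otimes a$ and all the stated formulas are the axioms with some arguments set equal to identities.
Conversely, define $f\otimes g$ by the stated formula.
It is unital by \eqref{eq:partial}, and for $k:p\to q$ both bracketings of $f\otimes g\otimes k$ equal
$(f\otimes cp)\cdot(b\otimes g\otimes p)\cdot(bd\otimes k)$.
Expanding $(f\otimes g)\cdot(f'\otimes g')$ into four factors and applying \eqref{eq:exchange} to the middle two gives braided interchange.

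If $f$ or $g$ is an identity, \ref{k5} says that the corresponding $\sU$-functor is dagger.
If they are all dagger, then \eqref{eq:star} and \eqref{eq:exchange} give
\[
\nu_{v,u}\circ(f\otimes g)^\star=(b\otimes g^\star)\cdot(f^\star\otimes c)=\beta_{\ol v,\ol u}\circ(f^\star\otimes g^\star).\qedhere
\]
\end{proof}

\subsection{The 2-functor \texorpdfstring{$\Phi_\otimes$}{Phi-tensor}}

\begin{construction}[0-cells]\label{const:mon0}
Let $\cA$ be a tensored rigid dagger $\sU$-monoidal category.
The axioms in degree $1$ make $\sA$ a dagger monoidal category.
Choose unitaries $\eta_u\in\cA_u(1\to\sF(u))$ with $\eta_1=j_1$.
By Lemmas \ref{lem:partial} and \ref{lem:unitary}, the graded morphisms $a\otimes\eta_u$, $\eta_u\otimes a$, and $\eta_u\otimes\eta_v$ are unitary.
Define ordinary morphisms $\sF(x)$ for $x:u\to v$, $\mu$, and $e$ by
\begin{equation}\label{eq:M}
\eta_u\cdot\sF(x)=x\circ\eta_v,\qquad
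\eta_{uv}\cdot\mu_{u,v}=\eta_u\otimes\eta_v,\qquad
(a\otimes\eta_u)\cdot e_{a,u}=\eta_u\otimes a.
\end{equation}
As in Construction \ref{const:0}, $\sF$ is a functor with right adjoint $\cA(1\to-)$.
By Lemma \ref{lem:compare}, $\sF$ is dagger, and $\mu$ and $e$ are unitary.
Unitality of $\mu$ follows from $\eta_1=j_1$, and the remaining axioms hold by cancellation.
Here $f:a\to b$ is ordinary, $x:u\to u'$, and $y:v\to v'$.
\[
\begin{array}{l|l|l}
\text{axiom}&\text{tensor}&\text{value}\\\hline
\mu\text{ natural}&\eta_{uv}&(x\circ\eta_{u'})\otimes(y\circ\eta_{v'})\\
\mu\text{ associative}&\eta_{uvw}&\eta_u\otimes\eta_v\otimes\eta_w\\
e\text{ natural}&a\otimes\eta_u&(x\circ\eta_{u'})\otimes f\\
\text{\ref{Z1}}&ab\otimes\eta_u&\eta_u\otimes ab\\
\text{\ref{Z2}}&a\otimes\eta_{uv}&\eta_u\otimes\eta_v\otimes a\\
\text{\ref{Z3}}&\eta_{uv}&\beta_{u,v}\circ(\eta_v\otimes\eta_u)
\end{array}
\]
All rows but the last use only \eqref{eq:M} and interchange with ordinary morphisms, where no braiding appears.
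For the last, \eqref{eq:exchange} gives
\[
(\eta_u\otimes\eta_v)\cdot e_{\sF(u),v}
=\eta_u\cdot(\sF(u)\otimes\eta_v)\cdot e_{\sF(u),v}
=\eta_u\cdot(\eta_v\otimes\sF(u))
=\beta_{u,v}\circ(\eta_v\otimes\eta_u).
\]
We set $\Phi_\otimes(\cA):=(\sA,\sF,\mu,e)$.
\end{construction}

When applying $\Phi$ to $\cA$, we use the unitary tensors $\eta_{a,u}:=a\otimes\eta_u$.
Comparing \eqref{eq:R} with \eqref{eq:M} then gives $a\lhd u=a\sF(u)$, $f\lhd x=f\otimes\sF(x)$, $\alpha_{a,u,v}=a\otimes\mu_{u,v}$, and $\rho=\id$.

\begin{construction}[1-cells and 2-cells]\label{const:mon1}
Let $(\sG,\tau):\sA\to\sB$ be a dagger monoidal functor.
Unitaries $h_u:\sF(u)\to\sG(\sF(u))$ correspond bijectively to unitaries $\zeta_u:=\eta_u\cdot h_u\in\cB_u(1\to\sG(\sF(u)))$.
Multiplying by $\eta_u$, $\eta_{uv}$, and $\sG(a)\otimes\eta_u$ respectively, we see that naturality of $h$, \ref{h1}, and \ref{h2} are equivalent to
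\begin{equation}\label{eq:GM}
\begin{gathered}
\zeta_u\cdot\sG(\sF(x))=x\circ\zeta_v,\qquad
\zeta_{uv}\cdot\sG(\mu_{u,v})=(\zeta_u\otimes\zeta_v)\cdot\tau_{\sF(u),\sF(v)},\\
(\sG(a)\otimes\zeta_u)\cdot\tau_{a,\sF(u)}\cdot\sG(e_{a,u})=(\zeta_u\otimes\sG(a))\cdot\tau_{\sF(u),a}.
\end{gathered}
\end{equation}
Given a 1-cell $(\cG,\tau)$, take $\zeta_u:=\cG(\eta_u)$.
By \eqref{eq:tau}, the image of \eqref{eq:M} under $\cG$ is \eqref{eq:GM}, so $\Phi_\otimes(\cG,\tau):=(\sG,\tau,h)$ is a 1-cell.
We record the special case
\begin{equation}\label{eq:Geta}
\cG(a\otimes\eta_u)=(\sG(a)\otimes\zeta_u)\cdot\tau_{a,\sF(u)}
\end{equation}
of \eqref{eq:tau}.
Identities and composites are strictly preserved, by the computation in Construction \ref{const:1}.

Let $\theta:(\sG,\tau)\Rightarrow(\sG',\tau')$ be an ordinary monoidal natural transformation between the functors underlying two 1-cells.
Equation \eqref{eq:nat} on $\eta_u$ says $\zeta'_u=\zeta_u\cdot\theta_{\sF(u)}$, which is equivalent to $h'_u=h_u\cdot\theta_{\sF(u)}$.
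If it holds, then \eqref{eq:Geta} gives
\[
\cG(a\otimes\eta_u)\cdot\theta_{a\sF(u)}=(\theta_a\otimes\zeta'_u)\cdot\tau'_{a,\sF(u)}=\theta_a\cdot\cG'(a\otimes\eta_u),
\]
so $\theta$ is $\sU$-natural by \eqref{eq:gen}.
The 2-cells on the two sides are therefore the same, and $\Phi_\otimes(\theta):=\theta$ makes $\Phi_\otimes$ a strict 2-functor.
\end{construction}

As before, different choices of the $\eta_u$ give isomorphic values of $\Phi_\otimes$.

\subsection{Equivalence}

\begin{prop}\label{prop:monlocal}
Every 1-cell $(\sG,\tau,h):\Phi_\otimes(\cA)\to\Phi_\otimes(\cB)$ equals $\Phi_\otimes(\cG,\tau)$ for a unique $\cG$.
\end{prop}

\begin{proof}
The unitaries $\omega_{a,u}:=(\sG(a)\otimes h_u)\cdot\tau_{a,\sF(u)}$ are natural and unital.
They are associative by \ref{h1} and the associativity of $\tau$.
By Proposition \ref{prop:local}, there is a unique dagger $\sU$-functor $\cG$ which extends $\sG$ and satisfies \eqref{eq:Geta}, and this equation is forced.
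Taking $a=1$ in it gives $\cG(\eta_u)=\zeta_u$.

It remains to prove \eqref{eq:tau}.
By Lemma \ref{lem:partial} we may assume that $f$ or $g$ is an identity, and then \eqref{eq:tau} is the $\sU$-naturality of $\tau$ in one variable.
By \eqref{eq:gen} and the ordinary naturality of $\tau$, we may assume that the other morphism is one of the chosen tensors.

For $f=j_a$ and $g=c\otimes\eta_u$, equation \eqref{eq:Geta} and the associativity of $\tau$ give
\begin{align*}
\tau_{a,c}\cdot\cG(ac\otimes\eta_u)
&=(\sG(a)\sG(c)\otimes\zeta_u)\cdot(\tau_{a,c}\otimes\sG(\sF(u)))\cdot\tau_{ac,\sF(u)}\\
&=(\sG(a)\otimes\cG(c\otimes\eta_u))\cdot\tau_{a,c\sF(u)}.
\end{align*}
So \eqref{eq:tau} holds whenever $f$ is an identity.

For $f=a\otimes\eta_u$ and $g=j_c$, first note that \eqref{eq:M}, \eqref{eq:Geta}, and \eqref{eq:GM} give
\[
\cG(\eta_u\otimes c)=\cG(c\otimes\eta_u)\cdot\sG(e_{c,u})=(\zeta_u\otimes\sG(c))\cdot\tau_{\sF(u),c}.
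\]
By the case already proved and the associativity of $\tau$,
\begin{align*}
\tau_{a,c}\cdot\cG(a\otimes\eta_u\otimes c)
&=(\sG(a)\otimes\zeta_u\otimes\sG(c))\cdot(\sG(a)\otimes\tau_{\sF(u),c})\cdot\tau_{a,\sF(u)c}\\
&=(\cG(a\otimes\eta_u)\otimes\sG(c))\cdot\tau_{a\sF(u),c}.\qedhere
\end{align*}
\end{proof}

\begin{prop}\label{prop:monsurj}
Every tensored rigid dagger $\sU$-module monoidal category $(\sM,\sF,\mu,e)$ is isomorphic to some $\Phi_\otimes(\cA)$.
\end{prop}

\begin{proof}
The action $a\lhd u:=a\sF(u)$, with $\alpha_{a,u,v}:=\id_a\mu_{u,v}$, makes $\sM$ a dagger module category.
It is tensored, because $\sF$ has a right adjoint and $\sM(a\sF(u)\to b)\cong\sM(\sF(u)\to a^*b)$.
Let $\cA$ be the tensored dagger $\sU$-category of Construction \ref{const:reverse}, so that $\cA_u(a\to b)=\sM(a\sF(u)\to b)$.
We suppress $\mu$, and we write the tensor product of $\sM$ by juxtaposition.

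For $c\in\sM$, the functor $a\mapsto ca$ is a dagger module functor with identity modulator.
The functor $a\mapsto ac$ is a dagger module functor with modulator $\id_ae_{c,u}$, by \ref{Z2} and the naturality of $e$.
Proposition \ref{prop:local} extends them to dagger $\sU$-functors.
By \eqref{eq:extend}, these act on $f:a\sF(u)\to b$ by
\[
c\otimes f=\id_cf,\qquad f\otimes c=(\id_ae_{c,u})\circ(f\id_c).
\]
The last equation of \eqref{eq:partial} follows from \ref{Z1}, and the others are immediate.
For $g:c\sF(v)\to d$, the naturality of $e$ followed by \ref{Z1} and \ref{Z3} gives
\begin{align*}
(a\otimes g)\cdot(f\otimes d)
&=(\id_ag\id_{\sF(u)})\circ(\id_ae_{d,u})\circ(f\id_d)\\
&=(\id_ae_{c\sF(v),u})\circ(fg)\\
&=(\id_{ac}\sF(\beta_{v,u}))\circ(\id_ae_{c,u}\id_{\sF(v)})\circ(fg).
\end{align*}
Since $(f\otimes c)\cdot(b\otimes g)=(\id_ae_{c,u}\id_{\sF(v)})\circ(fg)$, this is \eqref{eq:exchange}.
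By Lemma \ref{lem:partial}, $\cA$ is a tensored dagger $\sU$-monoidal category.
Its underlying dagger monoidal category is $\sM$, so it is rigid.

Choose $\eta_u:=\id_{\sF(u)}$, which is unitary by the proof of Proposition \ref{prop:surj}.
As morphisms of $\sM$, with $\mu$ restored, we have $\eta_u\otimes\eta_v=\mu_{u,v}$, $a\otimes\eta_u=\id$, and $\eta_u\otimes a=e_{a,u}$.
Hence the given $\sF$, $\mu$, $e$ satisfy \eqref{eq:M}, and $\Phi_\otimes(\cA)$ is $(\sM,\sF,\mu,e)$ for this choice.
\end{proof}

Constructions \ref{const:mon0} and \ref{const:mon1} and Propositions \ref{prop:monlocal} and \ref{prop:monsurj} prove Theorem \ref{thm:B}.

\begin{rem}\label{rem:strict}
Admitting non-strict objects on the right hand side of Theorem \ref{thm:B} changes only the proof of essential surjectivity.
In that case, first replace $\sM$ by its Mac Lane strictification, with the dagger pulled back along the canonical monoidal equivalence to $\sM$, and replace $\sF(1)$ by $1$ along the unitary unit constraint.
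The result is an equivalent object to which Proposition \ref{prop:monsurj} applies.
\end{rem}

\begin{rem}
Rigidity of the underlying monoidal category was used once, to produce right adjoints of the functors $a\sF(-)$.
So Theorem \ref{thm:B} remains true with ``rigid'' deleted on both sides, provided that ``tensored'' on the right is taken to mean that all these right adjoints exist.
\end{rem}

\end{document}
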